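\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qstn}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Growth of Iterated Point-Line Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  How fast does a finite set of points grow if we keep adding the intersections of its connecting
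  lines? For four points in the real plane, Cooper and Walters placed the logarithm of the number
  of points after $k$ rounds between constant multiples of $1.0488^k$ and $4^k$, and left the true
  rate open. We show that it is $4^k$, and that the same holds for every finite set generating an
  infinite subplane of a Desarguesian plane. Over fields of characteristic zero, the number of
  points is within a constant factor of $\beta^{4^k}$ for some $\beta>1$. Up to an additive
  constant, we also find the round in which each point over a global field appears, and the number
  of rounds needed to fill a finite Desarguesian plane. In contrast, we construct an infinite
  translation plane in which the rate is at most $3^k$.
\end{abstract}

\section{Introduction}
Let $P$ be a finite set of points in a projective plane, four of which are in general position.
Draw all lines through two of its points and add all intersections of these lines. Repeating this
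$k$ times produces a set $P_k$. Ismailescu and Radoi\v{c}i\'c \cite{IR} proved that in the
Euclidean plane the resulting points are dense, apart from some exceptional starting sets (see
also Hillar and Rhea \cite{HR}). Cooper and Walters \cite{CW} investigated how many points there
are. For a real quadrangle, they showed that $\log|P_k|$ lies between constant multiples of
$1.0488^k$ and $4^k$. The upper bound is the trivial one, since every new point is determined by
four old ones. They left the gap open, expecting from computations and heuristics that the truth
is closer to the upper bound. A growth theorem of Gill, Helfgott, and Rudnev
\cite[Theorem 1.1]{GHR} implies that $|P_{k+3}|\ge|P_k|^2/4$ in every projective plane, provided
that the process does not stop. This raises the base $1.0488$ to $2^{1/3}\approx1.26$, which is
the best value we are aware of.

In this paper we close the gap and examine how far the answer extends. We establish three claims.
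First, the trivial bound has the correct order in the real plane. Second, it has the correct order
in every Desarguesian plane, and over global fields one can even tell when each individual point
appears. Third, it does not have the correct order in all projective planes.

Our first claim holds in a sharp form. For real $P$ there is a $\beta>1$ such that
\[
  2\beta^{4^k}\le|P_k|\le9\beta^{4^k}\qquad\text{for all }k\ge3,
\]
and the same is true with $12$ in place of $9$ over any field of characteristic zero
(Theorem~\ref{thm:CharZero}). The proof is short. It rests on Beck's theorem \cite{Beck}, in the
quantitative form due to de Zeeuw \cite{dZ}, and on the observation that the hypothesis of this
theorem renews itself at every step.

This argument does not tell us which points are constructed, and Beck's theorem is false in
positive characteristic. Lewko \cite{Lewko} recently proved a Szemer\'edi--Trotter theorem over
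all fields, but in characteristic $p$ it necessarily contains a further term, which dominates for
sets that are large compared with $p$. Incidence bounds over $\FF_q(t)$, with constants depending
on $q$, were obtained by Bays and Martin \cite{BM} and by Tartarotti \cite{Tar}. For the second
claim we use no incidence theorem. We show instead that if almost all vectors of size $H$ over
$\ZZ$ or $\FF_q[t]$ are available, then almost all vectors of size about $H^2$ are available one
step later, and that the bound on the proportion of exceptions does not deteriorate
(Lemma~\ref{lem:Doubling}). This gives the rate $4^k$ over every skew field
(Theorem~\ref{thm:Desarguesian}). It also shows that a point of logarithmic height $h$ over a
global field first appears in round $\log_4(1+h)+O(1)$ (Theorem~\ref{thm:Height}), and that every
generating set of the Desarguesian plane of order $N$ fills it within $\log_4\log N+O(1)$ rounds
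(Theorem~\ref{thm:Finite}). The theorem of \cite{GHR} gives six times this leading term.

For the third claim, we modify the plane over an infinite tower of finite fields so that each
finite subplane of the tower just fails to be closed under joins. The result is an infinite
translation plane which is generated by a finite set $P$ with $\log|P_k|=O(3^k)$
(Theorem~\ref{thm:Slow}).

Section~\ref{sec:Prelim} fixes the notation and collects some standard facts.
Sections~\ref{sec:Zero}, \ref{sec:Desargues}, and \ref{sec:Slow} treat the three claims in turn
and can be read independently of each other. In Section~\ref{sec:Overview}, we tabulate the growth
rates and state a question that remains open.

\section{Preliminaries}\label{sec:Prelim}
\subsection{Notation and Terminology}
For projective planes we follow Hughes and Piper \cite{HP}. The Desarguesian plane over a skew
field $K$ is denoted by $\PG(2,K)$; fields are always commutative. A {\em quadrangle} consists of
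four points no three of which are collinear. A {\em configuration} is a finite set of points that
contains a quadrangle.

\begin{defn}
  Let $P$ be a configuration and put $S_0=P$. For even $j$, let $S_{j+1}$ be the set of lines
  through at least two points of $S_j$. For odd $j$, let $S_{j+1}$ be the set of points on at least
  two lines of $S_j$. We write $n_j=|S_j|$ and call $P_k=S_{2k}$ the configuration
  \textbf{after $k$ rounds}.
\end{defn}

Each $S_j$ contains a quadrangle or the dual of one, and hence $S_j\subseteq S_{j+2}$. Enlarging
$P$ can only enlarge the sets $S_j$. The union $\gen P$ of all $P_k$ is the point set of the
subplane {\em generated} by $P$.

From $n_{j+1}\le n_j^2/2$ we see that $|P_k|\le|P|^{4^k}$ and that the sequence
$(n_j/2)^{2^{-j}}$ is non-increasing. The following limit therefore exists.

\begin{defn}\label{defn:Beta}
  The \textbf{growth constant} of a configuration $P$ is
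  \[
    \beta(P)=\lim_{j\to\infty}(n_j/2)^{2^{-j}}=\lim_{k\to\infty}|P_k|^{4^{-k}}.
  \]
\end{defn}

Thus $n_j\ge2\beta(P)^{2^j}$ for all $j$, and $\log|P_k|=\Theta(4^k)$ holds if and only if
$\beta(P)>1$.

\subsection{Coordinates}
If $P$ is a configuration in $\PG(2,K)$, then, unless stated otherwise, we choose coordinates so
that $P$ contains $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, and $(1:1:1)$. By {\em the coordinates} of a
point we mean those whose last non-zero entry is $1$. We let
\[
  C_k=\{a\in K\mid(a:0:1)\in P_k\}.
\]
The classical constructions of von Staudt each use a bounded number of joins and intersections.
We record this as follows.

\begin{lem}\label{lem:Staudt}
  There is an absolute positive integer $c_0$ with the following properties.
  \begin{enumerate}
    \item We have $0,1\in C_{c_0}$. If $a,b\in C_k$, then $a+b$, $a-b$, $ab$, and, for $b\ne0$,
      also $ab^{-1}$ belong to $C_{k+c_0}$.
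    \item The coordinates of a point of $P_k$ belong to $C_{k+c_0}$. A point whose coordinates
      belong to $C_k$ lies in $P_{k+c_0}$.\qed
  \end{enumerate}
\end{lem}

In particular, $\bigcup_kC_k$ is the skew field generated by the coordinates of the points of $P$,
and $\gen P$ is the plane over this skew field.

\section{Growth in Characteristic Zero}\label{sec:Zero}
\subsection{Iterating Beck's Theorem}
De Zeeuw derived the following version of Beck's theorem from an inequality of Langer
\cite{Langer}.

\begin{thm}\label{thm:Beck}
  Let $(K,\alpha,\kappa)$ be $(\RR,0.85,9)$ or $(\CC,0.9,12)$. If at most $\alpha n$ of $n$ given
  points of $\PG(2,K)$ are collinear, then these points span at least $n^2/\kappa$ lines.
\end{thm}
\begin{proof}
  See \cite[Theorems 2.1 and 3.1]{dZ}.
\end{proof}

After a few steps, the hypothesis of this theorem holds automatically.

\begin{lem}\label{lem:Renew}
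  Let $(K,\alpha,\kappa)$ be as in Theorem~\ref{thm:Beck} and let $P$ be a configuration in
  $\PG(2,K)$. Then $n_5\ge19$, and $n_{j+1}\ge n_j^2/\kappa$ for all $j\ge5$.
\end{lem}
\begin{proof}
  Here we choose coordinates so that $P$ contains the four points $(1:\pm1:\pm1)$. Then $S_2$
  contains the vertices of the coordinate triangle, and $S_4$ contains all $13$ points with
  entries in $\{0,1,-1\}$. These points are real and at most $11$ of them are collinear, so they
  span at least $169/9>18$ lines. Hence $n_5\ge19$, and $n_j\ge13$ for all $j\ge4$.

  Now let $j\ge5$ and $n=n_{j-1}$. By duality we may assume that $S_{j-1}$ consists of points.
  No point of the plane lies on more than $n-1$ lines of $S_j$. By the dual of
  Theorem~\ref{thm:Beck}, it is thus enough to show that $n_j\ge(n-1)/\alpha$. If at most
  $\alpha n$ points of $S_{j-1}$ are collinear, then $n_j\ge n^2/\kappa$. Otherwise some line
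  contains more than $\alpha n$ of them. Joining these to two points of $S_{j-1}$ off that line
  gives $n_j\ge2\alpha n-1$. For $n\ge13$, both bounds are at least $(n-1)/\alpha$.
\end{proof}

\begin{thm}\label{thm:CharZero}
  Let $P$ be a configuration in the plane over a field of characteristic zero and let
  $\beta=\beta(P)$. Then $\beta\ge|P|^{1/256}$ and
  \[
    2\beta^{4^k}\le|P_k|\le12\beta^{4^k}\qquad\text{for all }k\ge3.
  \]
  Over $\RR$, the constant $12$ can be replaced by $9$.
\end{thm}
\begin{proof}
  The field generated by the coordinates embeds into $\CC$, so Lemma~\ref{lem:Renew} applies. It
  shows that $(n_j/\kappa)^{2^{-j}}$ is non-decreasing for $j\ge5$. This sequence also tends to
  $\beta$, and therefore
  \begin{equation}\label{eq:Sandwich}
    2\beta^{2^j}\le n_j\le\kappa\beta^{2^j}\qquad\text{for all }j\ge5.
  \end{equation}
  Finally, $n_6\ge19^2/12>30$ gives $\beta^{64}\ge n_6/12\ge n_6^{1/4}\ge|P|^{1/4}$.
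\end{proof}

\begin{exmp}
  Cooper and Walters start from a real quadrangle for which no parallel lines ever occur, so their
  process agrees with ours. The values $n_0,\ldots,n_7$ are $4,6,7,9,13,25,97,1741$ \cite{OEIS}.
  Taking $j=7$ in \eqref{eq:Sandwich} yields $1.04<\beta<1.06$.
\end{exmp}

\subsection{Constructions in the Euclidean Plane}
The rate stays the same if parallel lines do occur and their intersections are discarded, or if a
compass is allowed.

\begin{cor}
  Let $E_0\subseteq\RR^2$ be finite. Obtain $E_{k+1}$ from $E_k$ by adding the intersections in
  $\RR^2$ of its connecting lines and, optionally, all further intersections among these lines and
  the circles that are centered at one point of $E_k$ and pass through another. If $\bigcup_kE_k$
  is dense, then $\log|E_k|=\Theta(4^k)$.
\end{cor}
\begin{proof}
  The upper bound follows from $|E_{k+1}|=O(|E_k|^4)$. Suppose that $E_k$ has a subset of
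  $n\ge100$ points, at most half of which are collinear. By density this happens for some $k$.
  The subset spans $m\ge n^2/9$ lines, at most $n\le m/2$ of which are concurrent or parallel.
  These lines have at least $m^2/9$ intersections in the projective plane, and any one line
  contains at most $m$ of them. Hence $E_{k+1}$ has a subset of at least $m^2/9-m\ge n^4/1000$
  points, at most half of which are collinear. By induction, $|E_{k+i}|\ge10(n/10)^{4^i}$.
\end{proof}

\section{Growth in Desarguesian Planes}\label{sec:Desargues}
Each step can at best double the number of digits of the coordinates, so a proof of the rate $4^k$
cannot afford to waste even one step per doubling. For this reason we may apply
Lemma~\ref{lem:Staudt} only a bounded number of times. In between, we work with single joins and
intersections.

\subsection{A Doubling Lemma}
In this subsection and the next, $A$ is one of the following rings.
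\begin{enumerate}
  \item $A=\ZZ$ with the usual absolute value. In this case we put $q=2$.
  \item $A=\FF_q[t]$ with $|a|=q^{\deg a}$ and $|0|=0$.
\end{enumerate}
We write $X\ll Y$ if $X\le q^cY$ for an absolute constant $c$, and $X\asymp Y$ if $X\ll Y\ll X$.
For $v\in A^3$, let $\|v\|=\max_i|v_i|$ and $v^\perp=\{u\in A^3\mid u\cdot v=0\}$. We put
\[
  B(H)=\{v\in A^3\mid0<\|v\|<H\}.
\]
A vector is {\em primitive} if its entries are coprime, and a {\em prime} is a positive prime
number or a monic irreducible polynomial. We use three standard facts.

\begin{enumerate}
  \item[(A1)] If $w$ is primitive, then $w^\perp$ has a {\em reduced} basis, that is, a basis $x,y$
    with $\|x\|\le\|y\|$, $\|x\|\|y\|\asymp\|w\|$, and $\|ax+by\|\gg\max(|a|\|x\|,|b|\|y\|)$ for
    all $a,b\in A$. The vector $ax+by$ is primitive whenever $a$ and $b$ are coprime.
  \item[(A2)] For $X,Y\ge1$, the number of coprime pairs $(a,b)$ with $|a|\le X$ and $|b|\le Y$ is
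    $\gg XY$.
  \item[(A3)] For $m\ge1$, the number of primes $g$ with $q^{m-1}<|g|\le q^m$ is $\gg q^m/m$.
\end{enumerate}
For (A1), note that $x\times y$ is a unit multiple of $w$ for every basis $x,y$ of $w^\perp$. Over
$\ZZ$ one takes a Lagrange--Gauss reduced basis. Over $\FF_q[t]$ one takes a basis of least total
degree, whose leading coefficient vectors are then linearly independent.

\begin{lem}\label{lem:Doubling}
  For every integer $r$ exceeding an absolute constant, there is an $h_0$ depending only on $r$
  with the following property. Let $R=q^r$, let $H=q^h$ for an integer $h\ge h_0$, and let
  $D=H^2/R$. For $G\subseteq B(H)$ put
  \[
    G^+=\{v\in B(D)\mid v^\perp\text{ contains two linearly independent vectors of }G\}.
  \]
  If $|B(H)\setminus G|\le H^3/\sqrt R$, then $|B(D)\setminus G^+|\le D^3/\sqrt R$.
\end{lem}
\begin{proof}
  No implied constant below depends on $r$, so it suffices to prove that
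  $|B(D)\setminus G^+|\ll D^3/R$. Each $v\in B(D)$ is a multiple of a primitive vector $w$, which
  is unique up to a unit. Fix a reduced basis $x,y$ of each lattice $w^\perp$, and call $v$
  {\em skew} if $\|y\|>H/4$. We proceed in three steps.

  {\em Step 1: few vectors are skew.} If $v$ is skew, then $\|x\|\ll D/H=H/R$. Moreover, $x$ is
  primitive and $v\in x^\perp$. Both vectors of a reduced basis of $x^\perp$ have norm
  $\ll\|x\|\ll D$, so (A1) gives $|x^\perp\cap B(D)|\ll D^2/\|x\|$. The number of skew vectors is
  therefore
  \[
    \ll\sum_{0<\|x\|\ll H/R}\frac{D^2}{\|x\|}\ll D^2\Bigl(\frac HR\Bigr)^2=\frac{D^3}R.
  \]

  {\em Step 2: the other missing vectors yield many congruent pairs.} Let $N$ be the number of
  vectors in $B(D)\setminus G^+$ that are not skew, and let $U$ be the set of primitive vectors in
  $B(H)\setminus G$. Consider one of these $N$ vectors, with $w,x,y$ as above. Applying (A2) with
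  $X=H/(4\|x\|)$ and $Y=H/(4\|y\|)$, we find $\gg H^2/\|w\|$ primitive vectors in
  $w^\perp\cap B(H)$. Those that lie in $G$ are unit multiples of each other, so there are at most
  $q$ of them. Since $H^2/\|w\|>R$ and $r$ is large, there is an absolute positive integer $c_1$
  such that
  \[
    n_w:=|U\cap w^\perp|\ge q^{-c_1}H^2/\|w\|\ge q^{r-c_1}.
  \]
  Put $m=r-c_1-3$, so that $n_w\ge4q^{m+1}$. Let $\GC$ be the set of primes $g$ with
  $q^{m-1}<|g|\le q^m$. These satisfy $|g|\gg R$, and for large $r$ we have $|\GC|\ge\sqrt R$ by
  (A3).

  For $g\in\GC$, define the {\em $g$-color} of a vector of $A^3$ as the point of $\PG(2,A/gA)$
  that it represents. Vectors divisible by $g$ receive one additional color. Let $T_g$ be the
  number of ordered pairs of vectors of $U$ with equal $g$-color. The colors occurring in
  $U\cap w^\perp$ lie on a line, so there are at most $|g|+1\le2q^m$ of them. Hence at least
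  $n_w^2/(2q^m)$ ordered pairs from $U\cap w^\perp$ have equal color. At most $qn_w$ pairs are
  linearly dependent, which leaves at least
  \[
    \frac{n_w^2}{2q^m}-qn_w\ge n_w\gg R\cdot\frac D{\|w\|}
  \]
  independent ones. An independent pair determines $w$ up to a unit, and $w$ has $\ll D/\|w\|$
  multiples in $B(D)$. Summing over $w$ gives
  \begin{equation}\label{eq:Pairs}
    NR\ll T_g\qquad\text{for every }g\in\GC.
  \end{equation}

  {\em Step 3: some prime has few congruent pairs.} We use the orthogonality argument that
  underlies the large sieve (see \cite{Mont}). Choose a set $I\subseteq A$ with $H\le|I|\ll H$
  which contains all $a$ with $|a|<H$ and is equidistributed modulo $gg'$ for any two distinct
  $g,g'\in\GC$. Over $\FF_q[t]$, the set of all $a$ with $|a|<H$ will do if $h_0\ge2m$. Over
  $\ZZ$, we let $2^{h_0}$ exceed the product of the primes in $\GC$ and take an interval whose
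  length is divisible by this product.

  Equip $\Omega=I^3$ with the uniform probability measure and let $f$ be the indicator function of
  $U$. Then $\mu:=\EE f\le R^{-1/2}$. Let $f_g$ be the conditional expectation of $f$ given the
  $g$-color. Thus $f_g-\mu$ is the orthogonal projection of $f$ onto the space of mean-zero
  functions of the $g$-color. By the Chinese remainder theorem, these spaces are pairwise
  orthogonal. Bessel's inequality yields $\sum_{g\in\GC}\EE(f_g-\mu)^2\le\EE f^2=\mu$, so some
  $g\in\GC$ satisfies
  \[
    \EE f_g^2\le\mu^2+\frac\mu{|\GC|}\le\frac2R.
  \]
  Every color class $\Omega_c\subseteq\Omega$ has at most $|\Omega|/|g|^2$ elements. Consequently,
  \[
    \EE f_g^2=\sum_c\frac{|U\cap\Omega_c|^2}{|\Omega||\Omega_c|}\ge\frac{|g|^2T_g}{|\Omega|^2}.
  \]
  It follows that $T_g\ll H^6/R^3=D^3$, and \eqref{eq:Pairs} gives $N\ll D^3/R$. Together with
  Step~1, this proves the lemma.
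\end{proof}

\subsection{Constructing Numbers with Many Digits}
We next pass from almost all vectors to all ring elements. Since we want to include finite fields,
we allow $A$ to be mapped into $K$ with a non-trivial kernel.

\begin{prop}\label{prop:Digits}
  There is an absolute constant $c_2$ with the following property. Let $P$ be a configuration in
  $\PG(2,K)$, where $K$ is a skew field, and let $\pi\colon A\to K$ be a unital ring homomorphism.
  If $A=\ZZ$, put $k_0=0$. If $A=\FF_q[t]$, assume that $\pi(\FF_q\cup\{t\})\subseteq C_{k_0}$.
  Then for all integers $n\ge1$ and all $a\in A$ with $|a|<q^n$, we have
  \[
    \pi(a)\in C_k\qquad\text{whenever }k\ge k_0+\log_4n+c_2.
  \]
\end{prop}
\begin{proof}
  We work in the subplane over the field generated by $\pi(A)$. There, points and lines are both
  represented by non-zero vectors, and incidence means orthogonality. Fix a large absolute
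  constant $r$ and an integer $h_0\ge r+4$ as in Lemma~\ref{lem:Doubling}. Define
  \[
    h_{i+1}=2h_i-r,\qquad H_i=q^{h_i},\qquad G_0=B(H_0),\qquad G_{i+1}=G_i^+\subseteq B(H_{i+1}).
  \]
  The numbers $h_i$ increase and satisfy $h_i\ge2^i$. By the lemma,
  $|B(H_i)\setminus G_i|\le H_i^3q^{-r/2}$ for all $i$.

  We may assume that $a\ne0$, that $|a|$ is minimal among the elements with image $\pi(a)$, and
  that $|a|\ge q^{n-1}$. Division with remainder then shows that
  \begin{equation}\label{eq:Kernel}
    \pi(b)\ne0\qquad\text{whenever }0<|b|\le q^{n-1}.
  \end{equation}
  If $n\le3h_0$, then the claim follows from Lemma~\ref{lem:Staudt}. Otherwise, let $j$ be the
  largest even number with $3h_j<n$. Then $j/2\le\log_4n$ and $n\le3h_{j+2}\le12h_j$.

  By \eqref{eq:Kernel}, we have $\pi(v)\ne0$ for all $v\in B(H_j)$. Lemma~\ref{lem:Staudt} gives
  a $k_1=k_0+O(1)$ such that $\pi(v)$ represents a point of $P_{k_1}$ for all $v\in G_0$. We claim
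  that $\pi(v)$ represents an element of $S_{2k_1+i}$ whenever $v\in G_i$ and $i\le j$. Indeed,
  let $i<j$ and let $v\in G_{i+1}$ be orthogonal to independent vectors $u,u'\in G_i$. Then
  $0<\|u\times u'\|\le2H_j^2\le q^{n-1}$, so $\pi(u)\times\pi(u')\ne0$. Hence $\pi(u)$ and
  $\pi(u')$ represent distinct elements, and $\pi(v)$ represents their join or intersection. The
  claim follows by induction.

  Now let $b\in A$ with $|b|<H_j/2$, and put $e=(1,0,0)$. The number of vectors $v$ with
  $\|v\|<H_j/2$ and $v_3\ne0$ is $\gg H_j^3$, and so exceeds $3H_j^3q^{-r/2}$ if $r$ was chosen
  large enough. For one such $v$, all three of $v$, $v+e$, and $v+be$ therefore lie in $G_j$.
  Writing $\xi(u)=\pi(u_1)/\pi(u_3)$, we have
  \[
    \pi(b)=\frac{\xi(v+be)-\xi(v)}{\xi(v+e)-\xi(v)}.
  \]
  Lemma~\ref{lem:Staudt} now shows that $\pi(b)\in C_{k_1+j/2+O(1)}$.

  Finally, expand $a$ in the base $2^{h_j-2}$ or $t^{h_j-2}$, respectively. The base and all
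  digits have absolute value less than $H_j/2$, and the number of digits is bounded because
  $n\le12h_j$. A bounded number of further applications of Lemma~\ref{lem:Staudt} thus produces
  $\pi(a)$.
\end{proof}

\subsection{Infinite Planes}
Our second claim is now within reach.

\begin{thm}\label{thm:Desarguesian}
  Let $P$ be a configuration in a Desarguesian plane. If $\gen P$ is infinite, then $\beta(P)>1$,
  that is, $\log|P_k|=\Theta(4^k)$.
\end{thm}
\begin{proof}
  The skew field $K=\bigcup_kC_k$ is infinite and finitely generated. In characteristic zero it
  contains $A=\ZZ$. Suppose that its characteristic is $p>0$. By a theorem of Jacobson
  \cite[Theorem 13.11]{Lam}, a skew field that is algebraic over $\FF_p$ is commutative, and so it
  is finite if it is finitely generated. Hence some $C_{k_0}$ contains $\FF_p$ and a
  transcendental element, and $K$ contains $A=\FF_p[t]$. In both cases, Proposition~\ref{prop:Digits}
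  applied to the inclusion shows that $|C_k|\ge2^n$ whenever $k\ge k_0+\log_4n+c_2$.
\end{proof}

Recall that a {\em global field} is a finite extension of $\mathbb Q$ or of $\FF_p(t)$. We denote
the logarithmic Weil height by $h$ and refer to \cite[Chapter 1]{BG} for its basic properties. For
a rational point represented by a primitive vector $v\in\ZZ^3$, it equals $\log\|v\|$.

\begin{thm}\label{thm:Height}
  Let $K$ be a global field and let $P$ be a configuration that generates $\PG(2,K)$. Then every
  point $x$ of this plane satisfies
  \[
    \min\{k\mid x\in P_k\}=\log_4(1+h(x))+O(1),
  \]
  where the implied constant does not depend on $x$.
\end{thm}
\begin{proof}
  A change of coordinates alters $h$ by a bounded amount. Since
  $h(u\times v)\le h(u)+h(v)+\log2$, the maximum of $h+\log2$ on $S_j$ at most doubles in each
  step. This gives the lower bound.

  For the upper bound, write $K$ as a finite separable extension of the field of fractions of
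  $A=\ZZ$ or $A=\FF_p[t]$. Fix a basis $\omega_1,\ldots,\omega_d$ and its dual basis
  $\omega_1^*,\ldots,\omega_d^*$ with respect to the trace. A coordinate $z$ of $x$ equals
  $\sum_i\operatorname{Tr}(z\omega_i^*)\omega_i$, and each of these traces has height $O(1+h(x))$.
  It is thus a quotient of two elements of $A$ with $O(1+h(x))$ digits. The $\omega_i$, and also
  $\FF_p\cup\{t\}$ in positive characteristic, lie in some fixed $C_{k_0}$. The claim follows from
  Proposition~\ref{prop:Digits} and Lemma~\ref{lem:Staudt}.
\end{proof}

In the real projective plane, we also obtain a quantitative form of the density theorem of
\cite{IR}.

\begin{cor}
  Let $P$ be a configuration in $\PG(2,\RR)$, and let $\varepsilon_k$ be the largest angular
  distance of a point from $P_k$. Then $\log(1/\varepsilon_k)=\Theta(4^k)$.
\end{cor}
\begin{proof}
  Changes of coordinates are bi-Lipschitz. By Proposition~\ref{prop:Digits}, there is a $c>0$ such
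  that for large $k$ the set $P_k$ contains every point represented by an integer vector of norm
  less than $2^{c4^k}$. Hence $\varepsilon_k=O(2^{-c4^k})$. Conversely, comparing areas shows that
  $\varepsilon_k^2|P_k|$ is bounded away from zero.
\end{proof}

\subsection{Finite Planes}
In a finite plane the process stops, and the question becomes how long it runs.

\begin{thm}\label{thm:Finite}
  There is an absolute constant $c_3$ such that the following holds. If $K$ is a finite field and
  the configuration $P$ generates $\PG(2,K)$, then $P_k$ is the whole plane for all
  $k\ge\log_4\log_2|K|+c_3$.
\end{thm}
\begin{proof}
  For a subfield $L$ of $K$, put $\lambda(L)=\log_4\log_2|L|$. By Lemma~\ref{lem:Staudt}, it
  suffices to obtain all of $K$ within $\lambda(K)+O(1)$ rounds. Proposition~\ref{prop:Digits}
  with $A=\ZZ$ yields the prime field $\FF_p$ within $\lambda(\FF_p)+O(1)$ rounds. With $A=L[t]$,
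  it shows that
  \begin{equation}\label{eq:Adjoin}
    L\cup\{\theta\}\subseteq C_{k_0}\quad\Longrightarrow\quad L(\theta)\subseteq C_k
    \ \text{ for }k\ge k_0+\lambda(L(\theta))-\lambda(L)+c_2.
  \end{equation}
  We have to reach $K$ with a bounded number of such adjunctions.

  Write $[K:\FF_p]=\ell_1\cdots\ell_s$, where $\ell_1>\dots>\ell_s>1$ are powers of distinct
  primes. The coordinates of the points of $P$ generate $K$. For each $i$, one of them, say
  $\gamma_i\in C_{c_0}$, therefore has degree divisible by $\ell_i$. Each of the $s$ maximal
  subfields of $K$ misses some $\gamma_i$. Put $m=4c_0$. If $s\le m$, we adjoin the $\gamma_i$ one
  at a time and are done.

  Otherwise, let $L=\FF_p(\gamma_1,\ldots,\gamma_m)$. By \eqref{eq:Adjoin}, we obtain $L$ within
  $\lambda(L)+O(1)$ rounds. For $i\le m$ we have $\ell_i\ge s-m+1\ge s/m$, and thus
  $\lambda(L)\ge m\log_4(s/m)$. Since $\ell_1\ge s+1$, the set
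  $\Lambda=\{1,\gamma_1,\ldots,\gamma_1^s\}\subseteq L$ has $s+1$ elements. Choose
  $a_1,\ldots,a_s\in\Lambda$ independently and uniformly at random, and let
  $\theta=\sum_ia_i\gamma_i$. If a maximal subfield contains $L$ and misses $\gamma_i$, then, given
  the other coefficients, it contains $\theta$ for at most one value of $a_i$. Hence
  $L(\theta)\ne K$ has probability at most $s/(s+1)$, and we can fix a $\theta$ with $L(\theta)=K$.

  This element is computed from the $\gamma_i$ by an arithmetic expression of depth at most
  $2\log_2s+3$. It is thus obtained within $m\log_4s+O(1)\le\lambda(L)+O(1)$ rounds, and one more
  application of \eqref{eq:Adjoin} completes the proof.
\end{proof}

\begin{rem}
  Every finite Desarguesian plane is generated by five points, and for those $|P_k|\le5^{4^k}$.
  So Theorem~\ref{thm:Finite} is optimal for every finite field, up to the value of $c_3$.
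\end{rem}

\section{Slower Growth in a Translation Plane}\label{sec:Slow}
The growth theorem of \cite{GHR} needs no assumption on the plane. We now show that
Theorem~\ref{thm:Desarguesian} does. Our tool is the classical replacement of pairwise disjoint
reguli in a spread by their opposite reguli (see Bruck \cite{Bruck}). We apply it to infinitely
many reguli, each of which meets one level of a tower of fields but is defined only over the next.

\subsection{Choosing the Reguli}
For $i\ge0$, let $K_i$ be the field with $\kappa_i=5^{3^i}$ elements, and let $K=\bigcup_iK_i$.
All degrees in this tower are odd, so $2$ is not a square in $K$. Let $\omega^2=2$ and put
\[
  F_i=K_i(\omega),\qquad F=K(\omega),\qquad V_i=F_i^2,\qquad V=F^2.
\]
For $z=a+b\omega$ with $a,b\in K$, we write $\bar z=a-b\omega$ and $\im z=b$. The {\em slope} of a
non-zero vector $(x,y)\in V$ is $y/x\in F\cup\{\infty\}$.

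Given $m_i\in F_i$ and $t_i\in K_{i+1}\setminus K_i$, define
\[
  e_i=(1,m_i),\qquad f_i=\omega e_i+(0,t_i),\qquad W_i=Ke_i+Kf_i,\qquad
  Z_i=\bigcup_{\lambda\in F\setminus\{0\}}\lambda W_i.
\]
The vectors $e_i,f_i$ form an $F$-basis of $V$, and $ae_i+bf_i$ lies in $Z_i$ if and only if
$\im(a\bar b)=0$. So $Z_i$ is the zero set of the quadratic form
$Q_i(ae_i+bf_i)=-t_i^2\im(a\bar b)$ on the $K$-space $V$. In the standard coordinates,
\begin{equation}\label{eq:Form}
  Q_i(x,y)=z\bar z-t_i\im(x\bar z),\qquad\text{where }z=y-m_ix.
\end{equation}
This form has coefficients in $K_{i+1}$ and satisfies $Q_i(\lambda v)=\lambda\bar\lambda Q_i(v)$
for $\lambda\in F$. Two properties of the slopes occurring in $Z_i$ follow from \eqref{eq:Form}.
\begin{enumerate}
  \item[(S1)] The only slope of $Z_i$ in $F_i\cup\{\infty\}$ is $m_i$. Indeed, $Q_i(0,1)=1$, and
    for $z\in F_i$ the equation $z\bar z=t_i\im\bar z$ forces $z=0$ because $t_i\notin K_i$.
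  \item[(S2)] For $l>i$, at most $2\kappa_l$ slopes of $Z_i$ lie in $F_l$. Indeed, that equation
    has at most two solutions for each value of $\im z$.
\end{enumerate}

\begin{lem}\label{lem:Reguli}
  The elements $m_i$ and $t_i$ can be chosen so that $m_0=\omega$, that $m_i\notin F_{i-1}$ for
  $i\ge1$, and that $Z_i\cap Z_j=\{0\}$ for $i\ne j$.
\end{lem}
\begin{proof}
  We proceed recursively, starting with $m_0=\omega$ and any $t_0\in K_1\setminus K_0$. Let
  $i\ge1$. Since $|F_{i-1}|+2i\kappa_i<\kappa_i^2$, property (S2) lets us choose
  $m_i\in F_i\setminus F_{i-1}$ with $Q_j(e_i)\ne0$ for all $j<i$.

  Let $B_j$ be the symmetric bilinear form with $B_j(v,v)=Q_j(v)$. Put $f(t)=\omega e_i+(0,t)$ and
  \[
    \Delta_j(t)=B_j(e_i,f(t))^2-Q_j(e_i)Q_j(f(t)).
  \]
  This is a polynomial over $K_i$ of degree at most $2$. From
  $Q_j((a+b\omega)e_i)=(a^2-2b^2)Q_j(e_i)$ for $a,b\in K$ we get $\Delta_j(0)=2Q_j(e_i)^2\ne0$. Let
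  $g_j=\Delta_j/\Delta_j(0)$. It suffices to find a $t_i\in K_{i+1}\setminus K_i$ such that all
  $g_j(t_i)$ are non-zero squares. For then $\Delta_j(t_i)$ is not a square in $K$, so $Q_j$ has no
  non-trivial zero on $W_i$, and hence none on $Z_i$.

  Put $\kappa=\kappa_{i+1}$ and let $\chi$ be the quadratic character of $K_{i+1}$. Let $g$ be a
  product of distinct members of the family $(g_j)_{j<i}$. If $g$ is a constant multiple of a
  square, then it is a square since $g(0)=1$, and so $\sum_t\chi(g(t))\ge0$. Otherwise, Weil's
  bound \cite[Theorem 5.41]{LN} gives $|\sum_t\chi(g(t))|\le(\deg g-1)\sqrt\kappa$. The empty
  product contributes $\kappa$, and therefore
  \[
    \sum_{t\in K_{i+1}}\prod_{j<i}\bigl(1+\chi(g_j(t))\bigr)\ge\kappa-2^i\cdot2i\sqrt\kappa.
  \]
  The elements of $K_i$ and the roots of the $g_j$ contribute at most $2^i(\kappa^{1/3}+2i)$ to
  the left-hand side. As $\sqrt\kappa>2^i(4i+1)$, some other $t$ contributes as well, and we take
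  it as $t_i$.
\end{proof}

\subsection{The Plane and Its Growth}
Fix a choice as in Lemma~\ref{lem:Reguli}. The non-zero vectors of $Z_i$ are partitioned by the
one-dimensional $F$-subspaces contained in $Z_i$, and also by the distinct subspaces
$\lambda W_i$. Call a subset of $V$ a {\em component} if it is one of the $\lambda W_i$, or a
one-dimensional $F$-subspace contained in no $Z_i$. The components are two-dimensional subspaces
of the four-dimensional $K$-space $V$, and every non-zero vector lies in exactly one of them.
Their cosets are thus the lines of an affine translation plane on $V$. Let $\Pi$ be its projective
closure, whose points at infinity are the components.

We call a slope {\em replaced} if it occurs in some $Z_i$. The ordinary lines of all other slopes
are lines of $\Pi$. By (S1) and Lemma~\ref{lem:Reguli}, no slope of $Z_i$ lies in $F_l$ if $l<i$.
Together with (S2), this shows that
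\begin{equation}\label{eq:Replaced}
  F_l\text{ contains at most }2l\kappa_l+1\text{ replaced slopes.}
\end{equation}
In particular, $\omega$ is the only replaced slope in $F_0\cup\{\infty\}$.

\begin{thm}\label{thm:Slow}
  The configuration $P=V_0$ generates the infinite translation plane $\Pi$, and
  $|P_k|\le2\cdot625^{3^k}$ for all $k$. In particular, $\beta(P)=1$.
\end{thm}
\begin{proof}
  We begin with the upper bound. Say that a component is {\em defined over $K_k$} if it is spanned
  over $K$ by vectors of $V_k$. Let $X_k$ consist of the points of $V_k$ and the components defined
  over $K_k$. Then $|X_k|\le2|V_k|=2\cdot625^{3^k}$, so it is enough to show that
  $P_k\subseteq X_k$.

  The component containing a non-zero $v\in V_k$ is defined over $K_{k+1}$. This is clear if the
  component is $Fv$. Otherwise $v\in Z_i$ for some $i\le k$, and $v=ae_i+bf_i$ with
  $a,b\in F_{k+1}$. The component is then $\lambda W_i$, where $\lambda$ is a non-zero member of
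  $\{a,b\}$, and it is spanned by $\lambda e_i,\lambda f_i\in V_{k+1}$. It follows that every
  affine line through two points of $X_k$ has the form $u+T$, where $u\in V_k$ and $T$ is defined
  over $K_{k+1}$. Any two distinct components $T,T'$ defined over $K_{k+1}$ satisfy
  $V_{k+1}=(T\cap V_{k+1})\oplus(T'\cap V_{k+1})$. Hence any two lines spanned by $X_k$ meet in a
  point of $X_{k+1}$, and $P_k\subseteq X_k$ follows by induction.

  It remains to show that $P$ generates $\Pi$. Let $M=\{x\in F\mid(x,0)\in\gen P\}$. The slopes
  $0$, $1$, and $\infty$ are not replaced, and their points at infinity lie in $\gen P$. The usual
  constructions with lines of these three slopes show that the affine part of $\gen P$ is
  $M\times M$ and that $M$ is an additive group. Thus $O=\{m\in F\mid mM\subseteq M\}$ is a ring,
  and $O\subseteq M$ because $1\in M$. If $m\in M$ is not replaced, then intersecting the line
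  through $(0,0)$ and $(1,m)$ with vertical lines shows that $m\in O$.

  We claim that $F_i\subseteq O$ for all $i$. For $i=0$ this holds because $1+\omega\in M$ is not
  replaced. Suppose that $F_i\subseteq O$. Then $\gen P$ contains $0$ and $e_i$, and their join
  $W_i$ meets the vertical line $x=\omega$ in $f_i=(\omega,\omega m_i+t_i)$. Hence $t_i\in M$, and
  so $F_i+F_it_i\subseteq M$. This set has $\kappa_i^4-\kappa_i^2$ elements in
  $F_{i+1}\setminus F_i$. Since $\kappa_i\ge2i+5$, that number exceeds $2(i+1)\kappa_i^3+1$. By
  \eqref{eq:Replaced}, one of these elements is not replaced and therefore lies in $O$. It
  generates the cubic extension $F_{i+1}$ of $F_i$, which proves the claim. We conclude that $M=F$,
  so $\gen P$ contains all affine points and hence all points of $\Pi$.
\end{proof}

\section{Growth Rates: An Overview}\label{sec:Overview}
Table~\ref{tab:Rates} lists what can now be said about a configuration $P$ that generates an
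infinite subplane.

\begin{table}[ht]
  \centering
  \begin{tabular}{lll}
    \toprule
    \textbf{Plane} & \textbf{Growth} & \textbf{Reference}\\
    \midrule
    Over a field of characteristic zero & $|P_k|=\Theta(\beta^{4^k})$ with $\beta>1$ & Theorem~\ref{thm:CharZero}\\
    Desarguesian & $\log|P_k|=\Theta(4^k)$ & Theorem~\ref{thm:Desarguesian}\\
    The translation plane $\Pi$ & $\log|P_k|=O(3^k)$ & Theorem~\ref{thm:Slow}\\
    Arbitrary & $\log|P_k|=\Omega(2^{k/3})$ & \cite[Theorem 1.1]{GHR}\\
    \bottomrule
  \end{tabular}
  \caption{Growth of iterated point-line configurations}
  \label{tab:Rates}
\end{table}

The first two rows settle the problem of Cooper and Walters and its extension to Desarguesian
planes. The last two leave room for a further question.

\begin{qstn}
  What is the infimum of $\limsup_k(\log|P_k|)^{1/k}$ over all configurations $P$ that generate an
  infinite projective plane? By Table~\ref{tab:Rates}, it lies between $2^{1/3}$ and $3$.
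\end{qstn}

\begin{thebibliography}{99}
\bibitem{BM} M.~Bays and J.-F.~Martin. Incidence bounds in positive characteristic via valuations
  and distality. {\em Ann. H. Lebesgue} 6 (2023), 627--641.
\bibitem{Beck} J.~Beck. On the lattice property of the plane and some problems of Dirac, Motzkin
  and Erd\H{o}s in combinatorial geometry. {\em Combinatorica} 3 (1983), 281--297.
\bibitem{BG} E.~Bombieri and W.~Gubler. {\em Heights in Diophantine Geometry}. Cambridge
  University Press, 2006.
\bibitem{Bruck} R.~H.~Bruck. Construction problems of finite projective planes. In
  {\em Combinatorial Mathematics and Its Applications}, University of North Carolina Press, 1969,
  426--514.
\bibitem{CW} J.~Cooper and M.~Walters. Iterated point-line configurations grow
  doubly-exponentially. {\em Discrete Comput. Geom.} 43 (2010), 554--562.
\bibitem{GHR} N.~Gill, H.~A.~Helfgott, and M.~Rudnev. On growth in an abstract plane.
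  {\em Proc. Amer. Math. Soc.} 143 (2015), 3593--3602. Numbering as in arXiv:1212.5056.
\bibitem{HR} C.~J.~Hillar and D.~L.~Rhea. A result about the density of iterated line
  intersections in the plane. {\em Comput. Geom.} 33 (2006), 106--114.
\bibitem{HP} D.~R.~Hughes and F.~C.~Piper. {\em Projective Planes}. Springer, 1973.
\bibitem{IR} D.~Ismailescu and R.~Radoi\v{c}i\'c. A dense planar point set from iterated line
  intersections. {\em Comput. Geom.} 27 (2004), 257--267.
\bibitem{Lam} T.~Y.~Lam. {\em A First Course in Noncommutative Rings}. Second edition, Springer,
  2001.
\bibitem{Langer} A.~Langer. Logarithmic orbifold Euler numbers of surfaces with applications.
  {\em Proc. London Math. Soc.} 86 (2003), 358--396.
\bibitem{Lewko} M.~Lewko. A Szemer\'edi--Trotter theorem in arbitrary fields. arXiv:2609.27023,
  2026.
\bibitem{LN} R.~Lidl and H.~Niederreiter. {\em Finite Fields}. Second edition, Cambridge
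  University Press, 1997.
\bibitem{Mont} H.~L.~Montgomery. The analytic principle of the large sieve. {\em Bull. Amer.
  Math. Soc.} 84 (1978), 547--567.
\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, sequences A140468 and A243708.
\bibitem{Tar} M.~Tartarotti. Relative distality and incidence bounds in positive characteristic.
  arXiv:2610.37532, 2026.
\bibitem{dZ} F.~de Zeeuw. Spanned lines and Langer's inequality. arXiv:1802.08015, 2018.
\end{thebibliography}

\end{document}
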